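\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{conL}{Conditions L}
\newtheorem{rmk}{Remark}
\newtheorem{exa}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bb}{\boldsymbol{b}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of uniqueness for TV-regularized\\ inverse source problems in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

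\begin{document}
\maketitle

\begin{abstract}
Baratchart, Hardin and Villalobos Guill\'en recently proved that least-squares recovery of a vector-valued measure, penalized by the total variation, has exactly one solution when the forward operator has Lipschitz-valued adjoint and its null space is the space of divergence-free measures. Their proof goes through a refinement of Smirnov's decomposition. We give a short proof that uses no curves and no differential equations. It rests on one pointwise inequality for the Poisson kernel and one integration by parts. It also needs fewer hypotheses: in particular, the weight in the penalty need only be continuous and positive.
\end{abstract}

\noindent\textbf{Keywords:} inverse source problems, total variation regularization, divergence-free measures, commutator estimates.

\section{Introduction}

In an inverse source problem in divergence form, one observes a potential generated by the divergence of an unknown vector field, and one tries to find the field. The recovery of a magnetization from its magnetic field is the model case \cite{BVHNS}. Divergence-free sources produce no signal, so the data cannot determine the unknown and some selection rule is needed.

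The rule considered here is total variation regularization. The unknown is an $\R^N$-valued measure $\bmu$ on a compact set $S\subset\R^N$, and a linear forward operator $A$ sends it to a Hilbert space $\HH$. Given data $f\in\HH$, a parameter $\lambda>0$ and a positive weight $\sigma$ on $S$, one minimizes
\begin{equation}\label{crit}
\F(\bmu):=\|f-A\bmu\|_{\HH}^2+\lambda\|\sigma\bmu\|_{TV}.
\end{equation}
This criterion is convex but not strictly so. Still, the main theorem of Baratchart, Hardin and Villalobos Guill\'en \cite[Theorem 3.1]{BHV} states that its minimizer is unique, under assumptions on $A$ recalled in Section~\ref{secmain}. They had earlier treated planar magnetizations in \cite{BVH}.

The proof in \cite{BHV}, the only one we know of, starts from the optimality condition. This shows that the difference of two minimizers is divergence-free and parallel to a Lipschitz field $\bw=A^*h$. A refinement of Smirnov's decomposition \cite{Smi}, which occupies Section 4 of that paper, then provides an infinitely long curve tangent to this difference. Uniqueness for ordinary differential equations and a Sard-type argument show that the curve never reverses its direction relative to $\bw$. A potential of $\bw$ is then unbounded along the curve, which is absurd.

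We keep the first step and replace everything after it. Write the difference of the minimizers as $\bw m$, where $m=m^+-m^-$ is a scalar signed measure. We show that $\bw m^+$ and $\bw m^-$ are \emph{separately} divergence-free (Theorem~\ref{split}). Then $A$ annihilates each of them, and
\[
\int|\bw|^2\,dm^\pm=\langle A(\bw m^\pm),h\rangle_{\HH}=0,
\]
so the two minimizers coincide.

The statement of Theorem~\ref{split} is not new. It is the stationary case of the renormalization property for the continuity equation, and it can be deduced from the fact that signed measure solutions are transported by the flow of a Lipschitz field; see \cite[Section 8.1]{AGS}, \cite{AB} and \cite[Section 5]{BDR}. We prove it directly and without the flow, by smoothing $m^+$ and $m^-$ and taking the minimum of the two smoothed densities. The underlying commutator estimate is in the manner of Friedrichs and of DiPerna and Lions \cite{DL}. Kernels $K$ with $|x|\,|\nabla K(x)|\le CK(x)$ are familiar from compactness estimates for transport equations, as in \cite{BJ}. We have not seen these devices combined in the way done here.

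Section~\ref{secprel} collects notation and the textbook facts that we use, and Section~\ref{secmain} states the theorem. The whole proof is in Sections~\ref{secdiv} and~\ref{secuni}, and it uses no result from \cite{BHV}. Appendix~\ref{app} treats a variant of the hypotheses and is not needed for the theorem.

\section{Preliminaries and notation}\label{secprel}

Bold letters denote vector fields and vector measures. We write $\M(S)$ for the finite signed Borel measures on $\R^N$ carried by $S$, and $m=m^+-m^-$ for the Jordan decomposition of $m\in\M(S)$. A measure $\bmu\in\M(S)^N$ has total variation measure $|\bmu|$ and norm $\|\bmu\|_{TV}=|\bmu|(S)$. Its polar decomposition is $\bmu=\bu|\bmu|$, with $\bu$ a Borel field of unit vectors. The total variation norm is weak-star lower semicontinuous, and bounded sequences in $\M(S)^N$ have weak-star convergent subsequences.

The equation $\dv\bmu=0$ means that $\int\nabla\varphi\cdot d\bmu=0$ for all $\varphi\in C_c^\infty(\R^N)$. As $S$ is compact, this then holds for all $\varphi\in C^\infty(\R^N)$.

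A Lipschitz field on $S$ extends to a Lipschitz field on $\R^N$. Lipschitz functions on $\R^N$ are differentiable almost everywhere, and $\int\bb\cdot\nabla a\,dx=-\int a\dv\bb\,dx$ if $a$ and $\bb$ are Lipschitz and $\bb$ has compact support. See \cite[Sections 3.1 and 4.2]{EG}.

For $\eps>0$, let $P_\eps(x):=c_N\,\eps\,(\eps^2+|x|^2)^{-(N+1)/2}$ be the Poisson kernel, normalized to have integral $1$. If $\nu$ is a finite measure, then $P_\eps*\nu$ is smooth with bounded gradient, and $(P_\eps*\nu)\,dx\to\nu$ weak-star as $\eps\to0$ \cite[Chapter III, Section 2]{Stein}. Since $\nabla P_\eps(x)=-(N+1)\,x\,(\eps^2+|x|^2)^{-1}P_\eps(x)$, we have
\begin{equation}\label{kernel}
|x|\,|\nabla P_\eps(x)|\le (N+1)\,P_\eps(x),\qquad x\in\R^N.
\end{equation}
This inequality is the reason for preferring $P_\eps$ to a compactly supported mollifier.

\section{Forward operators and main result}\label{secmain}

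Let $S\subset\R^N$ be compact, $\HH$ a real Hilbert space and $A:\M(S)^N\to\HH$ a linear map. We ask two things of $A$.

\begin{conL}\leavevmode
\begin{enumerate}
\item[(1)] For each $h\in\HH$ there is a Lipschitz field $A^*h:S\to\R^N$ such that
\[
\langle A\bmu,h\rangle_{\HH}=\int A^*h\cdot d\bmu\qquad\text{for all }\bmu\in\M(S)^N.
\]
\item[(2)] For $\bmu\in\M(S)^N$, one has $A\bmu=0$ if and only if $\dv\bmu=0$.
\end{enumerate}
\end{conL}

\begin{rmk}\label{compare}
Conditions U of \cite{BHV} consist of (1) and (2) together with three further requirements: $\HH$ is separable, $A$ is sequentially weak-star to strong continuous, and each $A^*h$ is a continuous gradient on every rectifiably connected component of $S$. We need none of the three. Appendix~\ref{app} shows that the last one can stand in for the ``if'' part of (2).
\end{rmk}

\begin{theorem}\label{main}
Assume Conditions L. If $f\in\HH$, $\lambda>0$ and $\sigma$ is a positive continuous function on $S$, then the criterion $\F$ in \eqref{crit} has exactly one minimizer in $\M(S)^N$.
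\end{theorem}

Theorem~\ref{main} contains \cite[Theorem 3.1]{BHV}, which assumes Conditions U and a Lipschitz weight. Checking these conditions for elliptic equations with sources on slender sets is a separate matter, for which we refer to \cite[Section 6]{BHV}.

\section{Divergence-free measures and their Jordan decomposition}\label{secdiv}

The next theorem takes the place of Smirnov's decomposition. The idea is that the common divergence of $\bw m^+$ and $\bw m^-$ is controlled, after smoothing, by either one of $m^+$ and $m^-$. It is therefore controlled by their overlap, which vanishes in the limit.

\begin{theorem}\label{split}
Let $\bw:S\to\R^N$ be Lipschitz and $m\in\M(S)$. If $\dv(\bw m)=0$, then $\dv(\bw m^+)=\dv(\bw m^-)=0$.
\end{theorem}

\begin{proof}
Extend $\bw$ to $\R^N$ with some Lipschitz constant $L$, and put $C:=(N+1)L$. Define
\[
a_\eps^\pm:=P_\eps*m^\pm,\qquad a_\eps:=\min(a_\eps^+,a_\eps^-).
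\]
These functions are nonnegative and Lipschitz. Integrating the identity $2a_\eps=a_\eps^++a_\eps^--|P_\eps*m|$ gives $2\|a_\eps\|_{L^1}=\|m\|_{TV}-\|P_\eps*m\|_{L^1}$. By lower semicontinuity, $\liminf_{\eps\to0}\|P_\eps*m\|_{L^1}\ge\|m\|_{TV}$, whence
\begin{equation}\label{overlap}
\lim_{\eps\to0}\|a_\eps\|_{L^1}=0.
\end{equation}

Testing $\dv(\bw m)=0$ against $y\mapsto P_\eps(x-y)$ shows that the function
\[
D_\eps(x):=\dv\bigl(P_\eps*(\bw m^\pm)\bigr)(x)=\int\nabla P_\eps(x-y)\cdot\bw(y)\,dm^\pm(y)
\]
is the same for both choices of sign. For either sign and every $x$, inequality \eqref{kernel} yields
\[
\bigl|D_\eps(x)-\bw(x)\cdot\nabla a_\eps^\pm(x)\bigr|
=\left|\int\nabla P_\eps(x-y)\cdot\bigl(\bw(y)-\bw(x)\bigr)\,dm^\pm(y)\right|
\le C\,a_\eps^\pm(x).
\]
At a point $x$ where $a_\eps$ is differentiable, choose the sign for which $a_\eps^\pm(x)=a_\eps(x)$. The nonnegative function $a_\eps^\pm-a_\eps$ vanishes at $x$, so its gradient vanishes there too. Consequently
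\begin{equation}\label{key}
|D_\eps-\bw\cdot\nabla a_\eps|\le C\,a_\eps\qquad\text{a.e. on }\R^N.
\end{equation}

Now fix $\varphi\in C_c^\infty(\R^N)$. By \eqref{key} and an integration by parts,
\[
\left|\int\varphi D_\eps\,dx\right|
\le\left|\int\varphi\bw\cdot\nabla a_\eps\,dx\right|+C\int|\varphi|\,a_\eps\,dx
\le\bigl(\|\dv(\varphi\bw)\|_{L^\infty}+C\|\varphi\|_{L^\infty}\bigr)\|a_\eps\|_{L^1}.
\]
The right-hand side tends to $0$ by \eqref{overlap}. On the other hand,
\[
\int\varphi D_\eps\,dx=-\int\nabla\varphi\cdot\bigl(P_\eps*(\bw m^\pm)\bigr)\,dx\ \longrightarrow\ -\int\nabla\varphi\cdot\bw\,dm^\pm
\]
as $\eps\to0$. The last integral is therefore zero for both signs.
\end{proof}

\begin{exa}
H\"older continuity of $\bw$ would not suffice in Theorem~\ref{split}, whatever the exponent below $1$. For an integer $k\ge2$, put $\psi(t):=(1-t^2)^k$ and $\gamma_\pm(t):=(t,\pm\psi(t))$, $|t|\le1$. Let $S$ be the union of the two arcs, let $m^\pm$ be the image of $dt$ under $\gamma_\pm$, and set $\bw(\gamma_\pm(t)):=\gamma_\pm'(t)$. Since $|\psi'|\le2k\psi^{1-1/k}$, the field $\bw$ is well defined and H\"older continuous on $S$ with exponent $1-1/k$. Both $\bw m^+$ and $\bw m^-$ have divergence $\delta_{(-1,0)}-\delta_{(1,0)}\ne0$, although their difference is divergence-free.
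\end{exa}

\section{Uniqueness of the minimizer under Conditions L}\label{secuni}

Throughout this section the hypotheses of Theorem~\ref{main} are in force. A minimizer exists by the direct method. Indeed, a minimizing sequence is bounded because $\min_S\sigma>0$, so a subsequence $\bmu_n$ converges weak-star to some $\bmu\in\M(S)^N$. Then $\sigma\bmu_n\to\sigma\bmu$ weak-star, and $A\bmu_n\to A\bmu$ weakly by item (1) of Conditions L. Both norms in \eqref{crit} are lower semicontinuous for these convergences, so $\bmu$ is a minimizer.

We need only one part of the usual optimality conditions (compare \cite{BP} and \cite[Lemma 5.1]{BHV}), and a single differentiation gives it.

\begin{lemma}\label{EL}
If $\bmu$ minimizes $\F$ and $h:=\frac2\lambda(f-A\bmu)$, then $\bmu=(A^*h)\,\sigma^{-1}|\bmu|$.
\end{lemma}

\begin{proof}
Write $\bmu=\bu|\bmu|$ and consider the bounded Borel field $\bxi:=\sigma\bu-A^*h$. For $t\in\R$,
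\[
\F(\bmu+t\bxi|\bmu|)=\bigl\|f-A\bmu-tA(\bxi|\bmu|)\bigr\|_{\HH}^2+\lambda\int\sigma\,|\bu+t\bxi|\,d|\bmu|.
\]
Since $|\bu|=1$, dominated convergence shows that this expression is differentiable at $t=0$, where it has a minimum. Thus
\[
0=-\lambda\langle A(\bxi|\bmu|),h\rangle_{\HH}+\lambda\int\sigma\bu\cdot\bxi\,d|\bmu|=\lambda\int|\bxi|^2\,d|\bmu|.
\]
Hence $\bu=\sigma^{-1}A^*h$ at $|\bmu|$-almost every point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Existence was shown above. Let $\bmu_1$ and $\bmu_2$ be minimizers. By the parallelogram law and the convexity of the total variation,
\[
\F\Bigl(\frac{\bmu_1+\bmu_2}{2}\Bigr)\le\min\F-\frac14\|A\bmu_1-A\bmu_2\|_{\HH}^2,
\]
so $A\bmu_1=A\bmu_2$. The vector $h$ of Lemma~\ref{EL} is therefore the same for both minimizers. With $\bw:=A^*h$, which is Lipschitz, the lemma gives
\[
\bmu_1-\bmu_2=\bw m,\qquad\text{where }m:=\sigma^{-1}\bigl(|\bmu_1|-|\bmu_2|\bigr)\in\M(S).
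\]
As $A(\bw m)=0$, item (2) of Conditions L gives $\dv(\bw m)=0$. Theorem~\ref{split} then gives $\dv(\bw m^\pm)=0$, and so $A(\bw m^\pm)=0$ by item (2) again. Pairing with $h$, we obtain
\begin{equation}\label{end}
\int|\bw|^2\,dm^\pm=\langle A(\bw m^\pm),h\rangle_{\HH}=0.
\end{equation}
Thus $\bw m^+=\bw m^-=0$, and $\bmu_1=\bmu_2$.
\end{proof}

\appendix
\section{A variant of the null space condition}\label{app}

Here we justify the last sentence of Remark~\ref{compare}. Keep item (1) of Conditions L, but assume only that $A\bmu=0$ implies $\dv\bmu=0$. In exchange, assume that for each $h\in\HH$ and each rectifiably connected component $E$ of $S$ (a maximal subset whose points can be joined by rectifiable curves in $S$), there is a $C^1$ function $g$ on a neighborhood of $E$ with $\nabla g=A^*h$ on $E$. We claim that the conclusion of Theorem~\ref{main} still holds.

Only the step leading to \eqref{end} is affected. We must show that $\bw=0$ almost everywhere for $\nu:=m^\pm$, knowing that $\dv(\bw\nu)=0$. If one function $g$ serves on all of $S$, it is enough to test this equation against $g$, which gives $\int|\bw|^2\,d\nu=0$.

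In general, extend $\bw$ to a bounded Lipschitz field on $\R^N$, with flow $X_t$. For such a field, every weakly continuous solution of $\partial_t\nu_t+\dv(\bw\nu_t)=0$ with bounded total variation satisfies $\nu_t=(X_t)_\#\nu_0$ for $t\ge0$ \cite[Theorem 1]{AB}. Taking $\nu_t\equiv\nu$, we see that $X_t$ preserves $\nu$. So the forward orbit of a point $x\in\supp\nu$ stays in $\supp\nu\subset S$, hence in the component $E$ containing $x$. By Poincar\'e's recurrence theorem, for $\nu$-almost every $x$ there are integers $n_k\to\infty$ with $X_{n_k}(x)\to x$. For such an $x$ and the corresponding $g$,
\[
\int_0^{n_k}|\bw(X_t(x))|^2\,dt=g(X_{n_k}(x))-g(x)\longrightarrow0,
\]
and therefore $\bw(x)=0$.

\end{document}
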